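\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CalD}{\mathcal D}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\bW}{\mathbf W}
\newcommand{\one}{\mathbf 1}
\newcommand{\rt}{\triangleleft}
\newcommand{\lt}{\triangleright}
\DeclareMathOperator{\End}{End}
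\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Vect}{Vec}

\title{Surface Hecke Algebras and Conformal Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible unitary representations of the braid group of any compact oriented surface in which a half twist has two eigenvalues, with ratio $-q\neq\pm1$, once the number of strands exceeds an explicit bound depending only on $q$. They exist only when $q=e^{\pm2\pi i/\ell}$ for an integer $\ell$. They are the summands of the $SU(N)$ conformal blocks of level $\ell-N$, tensored with representations in which the half twist is a scalar. On a closed surface they are all finite dimensional. At an arbitrary root of unity the same list gives all irreducible representations which are locally semisimple. The main step identifies the algebra of surface braids modulo local relations with the skein algebra of a fusion category.
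\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is the work of Bittmann, Chandler, Mellit and Novarini \cite{BCMN} on the Double Affine Hecke Algebra (DAHA) of type $A$ at roots of unity. The DAHA is the quotient of the braid group algebra of a torus with a base string by a quadratic relation \cite{MS}. Extending \cite{SV}, they study its $X$-semisimple representations by means of doubly periodic tableaux. They then find that the resulting modules are spaces of intertwiners in the fusion category of $U_q(\mathfrak{gl}_N)$. For the disk, the analogous results go back to Wenzl \cite{W88}. In both cases a class of braid group representations which is defined with no reference to a quantum group turns out to come from one.

Our goal is to show that this happens on every surface. The fusion category gives representations of all surface braid groups, on the spaces of \emph{conformal blocks} \cite{Tur,BK}, and the question is whether there are others. The method of weights used for the torus does not apply, because it relies on $\pi_1(T^2)$ being abelian. For a hyperbolic surface the algebra is a deformation of the group algebra of $\pi_1(\Sigma)\wr\mathfrak S_m$, whose unitary dual is as wild as that of a free group.

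We prove that for $q\neq\pm1$ this wildness disappears when there are enough strands. Write $q=e^{\pm2\pi i/\kappa}$ with $\kappa>2$, and let $m>\lceil\kappa\rceil^2/4+1$. Consider an irreducible unitary representation of the braid group on $m$ strands, of any dimension, in which a half twist has two eigenvalues with ratio $-q$. Then $\kappa$ is an integer, and the representation is a summand of $Z\otimes U$. Here $Z$ is a space of $SU(N)$ conformal blocks of level $\kappa-N$, and half twists act on $U$ by a scalar (Theorem~\ref{thm_main}). The bound on $m$ does not depend on the surface. Thus the rank, the level and the Verlinde numbers are all forced by one local relation. At any root of unity, unitarity can be replaced by a semisimplicity condition on the braids inside a disk. The case where the half twist is itself a scalar is the classical theory of abelian anyons on surfaces \cite{Ein,IM}.

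The main ingredient is a comparison between braids and ribbon graphs (Theorem~\ref{thm_skein}). Known results of this kind concern the torus and generic parameters: they are the Morton--Samuelson conjecture, proved in \cite{BCMN}, and the description of $GL_N$ and $SL_N$ skein algebras in \cite{GJV}. Ours holds on every surface with boundary, for graded semisimple ribbon categories whose morphisms are generated by braids. In type $A$ it requires $m\geq(N-1)(K-1)+2$, where $K$ is the level, and this bound is optimal. The proof uses excision for skein categories \cite{Cooke,KT}, which is closely related to factorization homology \cite{BBJ}. The point is that all excision relations follow from those involving two strands, and the remaining $m-2$ strands can imitate an arbitrary object.

We do not classify representations with few strands. On the annulus the classification fails for some $m$ of size about $\kappa^2/4$, so the bound is asymptotically sharp, but we do not know the best bound in positive genus.

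In Section~\ref{sect_hecke} we describe the relevant modules of the finite Hecke algebra when $m$ is large. In Section~\ref{sect_skein} we prove the comparison theorem and compute the skein algebra in terms of conformal blocks. In Section~\ref{sect_class} we deduce the classification, and apply it to closed surfaces, base strings and generalized DAHAs.

\section{Hecke Modules with Many Strands}\label{sect_hecke}

The results of this section are essentially known; see \cite{W88,Kle,Sto,BNS}. We need them with explicit bounds, so we give short proofs, using the standard technique of \cite{Ram,SV}.

\subsection{Weights}

Throughout the paper $q\in\BC\setminus\{0,1,-1\}$. The Hecke algebra $H_m$ has generators $T_1,\dots,T_{m-1}$, subject to the braid relations and to $(T_i-q)(T_i+1)=0$. Put
\[
X_1=1,\qquad X_{i+1}=q^{-1}T_iX_iT_i,\qquad \varphi_i=T_i(1-X_iX_{i+1}^{-1})+1-q.
\]
The $X_i$ commute. The $\varphi_i$ satisfy the braid relations, so $\varphi_w$ is defined for $w\in\mathfrak S_m$, and
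\[
\varphi_iX_j=X_{s_i(j)}\varphi_i,\qquad \varphi_i^2=(1-qX_iX_{i+1}^{-1})(1-qX_{i+1}X_i^{-1}).
\]

\begin{definition}
An $H_m$-module is \emph{calibrated} if it is the direct sum of the joint eigenspaces of the $X_i$. The tuples $z=(z_1,\dots,z_m)$ of eigenvalues are its \emph{weights}. A module is \emph{unitary} if $|q|=1$ and the $T_i$ act by unitary operators on a Hilbert space.
\end{definition}

Since $H_m$ is finite dimensional, a unitary module is semisimple and calibrated.

\begin{lem}\label{lem_weights}
Let $z$ be a weight of a calibrated module $M$.
\begin{enumerate}
\item We have $z_i\neq z_{i+1}$.
\item If $z_{i+1}\neq q^{\pm1}z_i$, then $s_iz$ is a weight of $M$.
\item We have $z_i\neq z_{i+2}$.
\item Between two entries equal to $x$ there is an entry $qx$ and an entry $q^{-1}x$.
\item Every entry after the first is $q^{\pm1}$ times an earlier entry.
\item If $M$ is unitary, then $|z_i-z_{i+1}|\geq|1-q|$.
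\end{enumerate}
Moreover, two simple calibrated modules with a common weight are isomorphic.
\end{lem}

\begin{proof}
Let $v\neq0$ have weight $z$. If $z_i=z_{i+1}$, then $(X_i-z_i)T_iv=(1-q)z_iv$, so $X_i$ is not diagonalizable. This proves (1). In (2) we have $\varphi_i^2v\neq0$.

If $z_i=z_{i+2}$, then $\varphi_iv=\varphi_{i+1}v=0$ by (1). Hence $z_{i+1}=q^{\pm1}z_i$, and $T_i,T_{i+1}$ act on $v$ by $q$ and $-1$ in some order. The braid relation then gives $q=-1$. This proves (3).

For (4), take a counterexample in which the two entries are as close as possible. By minimality there is no $x$ between them, and there is at most one entry equal to $qx$ or $q^{-1}x$. Using (2) we move the two entries towards each other until (1) or (3) fails. An entry violating (5) can be moved to the second position and then to the first. So it equals $1$, and (1) failed at the previous step.

For (6), note that $(1-z_i/z_{i+1})T_iv=(q-1)v+\varphi_iv$, and the two terms on the right are orthogonal.

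Finally let $v\in M$ and $v'\in M'$ be nonzero vectors of weight $z$ in simple calibrated modules. By (1), the span $P$ of the vectors $\varphi_w(v,v')$ is a submodule of $M\oplus M'$. A permutation $w\neq1$ fixing $z$ reverses the order of two equal entries. These become adjacent at some step of a reduced word, so $\varphi_w(v,v')=0$ by (1). Thus the $z$-weight space of $P$ is spanned by $(v,v')$. It follows that $P\cap M=P\cap M'=0$, and $P$ is the graph of an isomorphism.
\end{proof}

\begin{lem}\label{lem_size}
Suppose all entries of a weight of a calibrated module are among $q^{j+1},\dots,q^{j+n-1}$, and neither $q^j$ nor $q^{j+n}$ occurs. Then $m\leq n^2/4$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem_weights}(4), the multiplicities of $x$ and $qx$ differ by at most one. So $q^{j+i}$ occurs at most $\min(i,n-i)$ times.
\end{proof}

\subsection{Roots of unity}\label{sect_roots}

Let $q$ have order $\ell\geq3$, and let $\ell=N+K$ with $N,K\geq1$. As in \cite{BCMN}, put
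\[
\CA_{K,N}=\{\lambda\in\BZ^N\mid \lambda_1\geq\dots\geq\lambda_N\geq\lambda_1-K\}.
\]
Let $\CC_{N,K}$ be the modular category of $\mathfrak{sl}_N$ at level $K$ \cite{BK}. For $q=e^{\pm2\pi i/\ell}$ we take the unitary category \cite{W98}, and for other $q$ a Galois conjugate of it. Its simple objects $[\lambda]$ are indexed by $\CA_{K,N}$ modulo $(1,\dots,1)$, and it is graded by $|\lambda|\bmod N$. The braiding of the standard object $V$ with itself is $\zeta T$, where $T$ satisfies the Hecke relation and $\zeta$ is a root of unity.

We use the following facts \cite{W88,TW}; for the weights see also \cite[Section 4]{BCMN}. The map $H_m\to\End(V^{\otimes m})$ is surjective. The simple modules of its image are
\[
S_N^\lambda=\Hom([\lambda],V^{\otimes m}),\qquad \lambda\in\CA_{K,N},\quad \lambda_N\geq0,\quad|\lambda|=m.
\]
The module $S_N^\lambda$ has a basis of weight vectors indexed by the chains in $\CA_{K,N}$ from $0$ to $\lambda$ which add one box at a time. The weight of a chain is $(q^{c_1},\dots,q^{c_m})$, where $c_i$ is the content of the $i$-th box. We say that these modules have \emph{rank} $N$. The restriction of $S_N^\lambda$ to $H_{m-1}$ is a direct sum of modules of rank $N$.

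\begin{prop}\label{prop_roots}
If $m>\ell^2/4$, every simple calibrated $H_m$-module has rank $N$ for exactly one $N\in\{1,\dots,\ell-1\}$.
\end{prop}

\begin{proof}
Represent $\lambda\in\CA_{K,N}$ by $N$ beads at the distinct sites $\lambda_i-i+1$ of $\BZ/\ell\BZ$. Adding a box of content $c$ moves a bead from $c$ to $c+1$. The result lies in $\CA_{K,N}$ exactly when the site $c+1$ was empty.

Write a weight of the given module as $(q^{c_1},\dots,q^{c_m})$ with $c_i\in\BZ/\ell\BZ$. By Lemma~\ref{lem_size} every residue occurs. Let $\beta$ be the set of $c$ whose first occurrence precedes that of $c-1$. By Lemma~\ref{lem_weights}(4), the occurrences of $c$ and $c-1$ alternate. Hence $c_1,\dots,c_m$ is a legal sequence of bead moves starting from $\beta$, and from no other configuration.

We have $0\in\beta$ and $1\notin\beta$. If $c\in\beta$ and $c+1\notin\beta$, the first $c$ precedes all entries $c\pm1$, so $c=0$ by Lemma~\ref{lem_weights}(5). Therefore $\beta=\{0,-1,\dots,1-N\}$ with $N=|\beta|$, which is the configuration of $0\in\CA_{K,N}$. So our weight occurs in a module of rank $N$, and in no module of another rank. We conclude by the last part of Lemma~\ref{lem_weights}.
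\end{proof}

\subsection{Unitary modules}

\begin{prop}\label{prop_unitary}
Let $q=e^{\pm2\pi i/\kappa}$, where $\kappa>2$ is not an integer, and let $\ell=\lceil\kappa\rceil$. If $m>\ell^2/4$, every simple unitary $H_m$-module is one dimensional.
\end{prop}

\begin{proof}
We record the entries of a weight by their exponents in $\BR/\kappa\BZ$. The numbers (1)--(6) refer to Lemma~\ref{lem_weights}. By (6), consecutive entries are at distance at least $1$. The order of $q$ is at least $2\kappa>\ell$. By (5) and Lemma~\ref{lem_size}, the weight takes at least $\ell$ values.

Consider the shortest initial segment with $\ell$ values. These form an interval $[-b,a]$ of integers with $a,b\geq0$ and $a+b=\ell-1$. Changing all signs if necessary, we may assume that the last entry of the segment is $a>0$. This is then the only occurrence of $a$ in the segment.

Suppose $b>0$. Partially order the positions of the segment by the transitive closure of the relation ``$i<j$ and the two entries differ by $1$''. By (2), every linear extension gives a weight. A chain from an entry $-b$ to the entry $a$ would contain a subsequence with values $0,1,\dots,a$, whose $0$ is not the first $0$ of the weight. By (4), none of its terms would be a first occurrence, which is false for $a$. So the entries $-b$ and $a$ are incomparable, and they are consecutive in some linear extension. Their distance is $\kappa-\ell+1<1$, a contradiction.

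Hence $b=0$. Then (4) shows successively that $0,1,\dots,\ell-1$ each occur once in the segment, so the weight begins with $0,1,\dots,\ell-1$.

Suppose now that the weight begins with $0,1,\dots,k-1,c$, where $k\geq\ell$. Move $c$ to the left using (2) for as long as possible. Every point of the circle is at distance less than $1$ from one of $1,\dots,\ell-1$. So $c$ stops to the right of some $j\geq2$, with $c=j\pm1$. The case $c=j-1$ contradicts (3). The case $c=j+1<k$ contradicts (1) at the previous step. Thus $c=k$.

So the weight is $(1,q^{\pm1},q^{\pm2},\dots)$. This is the weight of a one dimensional module, and the last part of Lemma~\ref{lem_weights} applies.
\end{proof}

\section{From Surface Braids to Skein Algebras}\label{sect_skein}

\subsection{Preliminaries}

Let $\Sigma$ be a compact connected oriented surface with nonempty boundary. We present it as a disk with $r$ bands, and fix a nowhere vanishing vector field which is constant along the bands. The braid group $B_m(\Sigma)$ is generated by the half twists $\sigma_1,\dots,\sigma_{m-1}$ of the disk, together with loops of the last point which commute with $\sigma_1,\dots,\sigma_{m-2}$ \cite{Bel}. The total homology class of a braid is a surjection $B_m(\Sigma)\to H_1(\Sigma;\BZ)$. Through it we regard characters of $H_1(\Sigma;\BZ)$ as characters of $B_m(\Sigma)$.

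Let $\CalD$ be a semisimple $\BC$-linear ribbon category with simple unit. The \emph{skein category} $\Sk_{\CalD}(\Sigma)$ has as objects the finite sets of framed points of $\Sigma$ colored by objects of $\CalD$. Its morphism spaces are the ribbon skein modules of $\Sigma\times I$, as in \cite[Section 5.1]{BCMN}. We complete it under direct sums and summands. Points and braids are always framed by the chosen vector field.

Cut each band along a transverse arc, obtaining a disk $\Delta$, and put $\CM=\Sk_{\CalD}(\Delta)\simeq\CalD$. Inserting an object $X$ next to one or the other side of the $j$-th cut gives a right action $Y\rt_jX$ and a left action $X\lt_jY$ of $\CalD$ on $\CM$. These $2r$ actions commute. Sliding $X$ across the cut gives isomorphisms in $\Sk_{\CalD}(\Sigma)$,
\[
\tau_j(Y,X):Y\rt_jX\longrightarrow X\lt_jY.
\]
The following is the excision theorem for skein categories \cite{Cooke,KT}, applied to these cuts.

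\begin{prop}\label{prop_excision}
Up to completion, $\Sk_{\CalD}(\Sigma)$ is obtained from $\CM$ by adjoining the isomorphisms $\tau_j(Y,X)$, subject only to the following relations:
\begin{enumerate}
\item $\tau_j(Y,X)$ is natural in $Y\in\CM$ and in $X\in\CalD$;
\item $\tau_j(Y,X\otimes X')=\tau_j(X'\lt_jY,X)\circ\tau_j(Y\rt_jX,X')$;
\item for $i\neq j$, sliding $X$ across the $i$-th cut commutes with sliding $X'$ across the $j$-th cut.
\end{enumerate}
\end{prop}

Topologically, one slices a ribbon graph horizontally so that each slice either lies over $\Delta$ or moves one point across one cut. The relations describe the changes of such a slicing under isotopy. We also need the standard description of the skein module of a handlebody,
\begin{equation}\label{eq_handlebody}
\End_{\Sk_{\CalD}(\Sigma)}(Y)\simeq\bigoplus_{X_1,\dots,X_r\ \mathrm{simple}}
\Hom_{\CM}(X_1\lt_1\cdots X_r\lt_rY,\ Y\rt_1X_1\cdots\rt_rX_r),
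\end{equation}
where $X_j$ colors a strand running through the $j$-th band. The case of one band is worked out in \cite[Section 5.1]{BCMN}. If $\CalD$ is graded by an abelian group $\Gamma$, the degrees of the $X_j$ define an algebra grading of \eqref{eq_handlebody} by $H_1(\Sigma;\Gamma)$.

\subsection{The comparison theorem}

Suppose that $\CalD$ is graded by $\BZ$, and let $V\neq0$ be an object of degree $1$. Let $I_m$ be the kernel of the map $\BC B_m\to\End(V^{\otimes m})$, where $B_m$ is the braid group of the disk. Define
\[
R_m(\Sigma)=\BC B_m(\Sigma)/(I_m),\qquad S_m(\Sigma)=\End_{\Sk_{\CalD}(\Sigma)}(V^{\otimes m}).
\]
Coloring all strands by $V$ gives a homomorphism $\Phi:R_m(\Sigma)\to S_m(\Sigma)$.

\begin{thm}\label{thm_skein}
Let $m\geq2$, and assume that
\begin{enumerate}
\item[(a)] the map $\BC B_k\to\End(V^{\otimes k})$ is surjective for every $k$;
\item[(b)] every simple object of degree $m-2$ is a summand of $V^{\otimes(m-2)}$;
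\item[(c)] $\CalD$ has an invertible object of positive degree.
\end{enumerate}
Then $\Phi$ is an isomorphism.
\end{thm}

\begin{proof}
Let $\CalD^+$ be the full subcategory of summands of direct sums of powers of $V$. Any $X$ is a summand of $X\otimes V^*\otimes V$. So by (b) and induction, $\CalD^+$ contains all objects of degree at least $m-2$. By (c) we can fix an invertible $D\in\CalD^+$ of positive degree. For every $X$ we have $X\otimes D^{\otimes n}\in\CalD^+$ when $n$ is large. This gives the following principle.
\begin{itemize}
\item[($*$)] Suppose a class of objects contains $V$, is closed under sums, summands and tensor products, and contains $X$ whenever it contains $X\otimes D$. Then it contains all objects.
\end{itemize}

Let $\CM_k$ be the part of $\CM$ of total degree $k$. Let $\CP_k\subset\CM_k$ be the full subcategory of sets of $k$ points colored by $V$. By (a), its morphisms are linear combinations of braids in $\Delta$. For $k\geq m-2$, the category $\CM_k$ is the completion of $\CP_k$. Hence linear functors and natural transformations extend uniquely from $\CP_k$ to $\CM_k$. For the same reason, $S_m(\Sigma)$-modules are the same as linear functors from the degree $m$ part of $\Sk_{\CalD}(\Sigma)$ to vector spaces.

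Let $M$ be an $R_m(\Sigma)$-module. We show that it is the restriction of an $S_m(\Sigma)$-module. Since $I_m$ acts by zero, $M$ is an $\End(V^{\otimes m})$-module, and it defines a functor $F$ on $\CM_m$. Extend $F$ by zero to the other degrees. By Proposition~\ref{prop_excision}, we have to construct isomorphisms
\[
t_j(Y,X):F(Y\rt_jX)\longrightarrow F(X\lt_jY)
\]
satisfying the relations (1)--(3).

\emph{Step 1: one strand.} For $Y\in\CP_{m-1}$, sliding one point across the $j$-th cut is a braid. Its action on $M$ defines $t_j(Y,V)$. This commutes with the braids of $Y$ inside $\Delta$, so it is natural in $Y\in\CP_{m-1}$. It therefore extends to all $Y\in\CM$.

\emph{Step 2: powers of $V$.} Fix $j$. Let $\CZ$ be the category of pairs $(X,t)$, where $X\in\CalD$ and $t:F(-\rt_jX)\to F(X\lt_j-)$ is an isomorphism of functors on $\CM$. Morphisms are those morphisms of $\CalD$ which are compatible with the isomorphisms $t$. Formula (2) makes $\CZ$ a monoidal category. It has direct sums and summands, and the forgetful functor $p:\CZ\to\CalD$ is faithful and monoidal. Step 1 gives an object $\widetilde V$ over $V$.

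The braiding of $V\otimes V$ is an endomorphism of $\widetilde V\otimes\widetilde V$. Indeed, this is an equality of two natural transformations in $Y\in\CM_{m-2}$, so it may be checked for $Y\in\CP_{m-2}$. There it says that a half twist slides along the band, which is an identity between braids. By (a) we get $\End(\widetilde V^{\otimes k})=\End(V^{\otimes k})$ for all $k$, including $k>m$. There are no nonzero morphisms between different powers. So $p$ restricts to a monoidal equivalence $\CZ^+\to\CalD^+$, where $\CZ^+$ consists of the summands of sums of powers of $\widetilde V$.

\emph{Step 3: all objects.} Let $\widetilde D\in\CZ^+$ lie over $D$. The functor $Y\mapsto Y\rt_jD$ is an equivalence. So we can solve (2) for a structure on $D^{-1}$ which makes an isomorphism $D\otimes D^{-1}\simeq\one$ a morphism of $\CZ$. The same works on the other side, so $\widetilde D$ is invertible in $\CZ$.

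Let $\CZ'\subset\CZ$ be the full subcategory of objects $Z$ with $Z\otimes\widetilde D^{\otimes n}\in\CZ^+$ for large $n$. Tensoring with $\widetilde D$ and with $D$ are equivalences, so $p:\CZ'\to\CalD$ is fully faithful and essentially surjective. Since $\CZ^+\simeq\CalD^+$ is braided, $\widetilde D$ commutes up to isomorphism with the objects of $\CZ^+$, and hence with those of $\CZ'$. Therefore $\CZ'$ is closed under tensor products.

For any $X$ we now define $t_j(-,X)$ by transport along an isomorphism $X\simeq p(Z)$ with $Z\in\CZ'$. As $p$ is full on $\CZ'$, this is independent of choices and natural in $X$. As $\CZ'$ is monoidal, it satisfies (2).

\emph{Step 4: different bands.} For $X=X'=V$, relation (3) is an equality of natural transformations in $Y\in\CM_{m-2}$. For $Y\in\CP_{m-2}$ it is an identity between braids, so it holds. For fixed $X'$, the class of $X$ satisfying (3) is closed under sums, summands and tensor products, by (1) and (2). If it contains $D$ and $X\otimes D$, then it contains $X$, by (2) and because $Y\mapsto D\lt_iY$ is an equivalence. Applying ($*$) to $X$ and then to $X'$ proves (3) in general.

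We have made $M$ into an $S_m(\Sigma)$-module. Braids act on it as before, since they are composed of braids in $\Delta$ and slides of single points. Taking $M=R_m(\Sigma)$ shows that $\Phi$ is injective.

Finally, let $M'$ be an $R_m(\Sigma)$-submodule of an $S_m(\Sigma)$-module $M$, and let $F'\subset F$ be the corresponding functors on $\CM$. Consider the class of $X$ such that $\tau_j(Y,X)$ maps $F'(Y\rt_jX)$ onto $F'(X\lt_jY)$ for all $Y$. It contains $V$, and as in Step 4 it satisfies the other hypotheses of ($*$). So $M'$ is an $S_m(\Sigma)$-submodule. Applied to the image of $\Phi$ in $S_m(\Sigma)$, this shows that $\Phi$ is surjective.
\end{proof}

\begin{example}\label{ex_abelian}
For $u\in\BC^\times$, let $\Vect_{\BZ}^u$ be the category of finite dimensional $\BZ$-graded vector spaces, with braiding $u^{dd'}$ between degrees $d,d'$ and twist $u^{d^2}$. By Theorem~\ref{thm_skein} its skein algebra is
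\[
A_u=\BC B_m(\Sigma)/(\sigma_1-u).
\]
By \eqref{eq_handlebody}, this algebra has a basis of braids $a_h$, one in each class $h\in H_1(\Sigma;\BZ)$. A crossing change contributes a factor $u^{\pm2}$. So, with a suitable sign convention for the intersection form, $a_ha_{h'}=u^{2h\cdot h'}a_{h'}a_h$. Thus $A_u$ is a quantum torus.
\end{example}

\subsection{Conformal blocks}

Let $\CC$ be a modular category graded by $\BZ/N\BZ$, and let $V$ be a simple object of degree $1$. Suppose $\Sigma$ has genus $g$ and $n$ boundary components. Let $\overline\Sigma$ be obtained by capping each of them with a marked disk. For a tuple $\bW=(W_1,\dots,W_n)$ of simple objects, the space of \emph{conformal blocks}
\begin{equation}\label{eq_blocks}
Z_{\bW}\simeq\bigoplus_{X_1,\dots,X_g\ \mathrm{simple}}\Hom\Big(\one,\ V^{\otimes m}\otimes W_1\otimes\dots\otimes W_n\otimes\bigotimes_{i=1}^g(X_i\otimes X_i^*)\Big)
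\end{equation}
is the Reshetikhin--Turaev space of $\overline\Sigma$, with $m$ points colored by $V$ and the caps colored by $\bW$ \cite{Tur,BK}. Its dimension is given by the Verlinde formula. The algebra $E=\End_{\Sk_{\CC}(\Sigma)}(V^{\otimes m})$ acts on it, and hence so does $B_m(\Sigma)$. If $\CC$ is unitary, this is a unitary representation \cite{Tur}. The next fact is well known; compare \cite{AS,KT}.

\begin{lem}\label{lem_matrix}
The action gives an isomorphism $E\simeq\prod_{\bW}\End(Z_{\bW})$.
\end{lem}

\begin{proof}
The Reshetikhin--Turaev invariant identifies the skein module \eqref{eq_handlebody} of the handlebody $\Sigma\times I$ with the space of its boundary. This boundary is the double of $\Sigma$. By the gluing axiom along $\partial\Sigma$, its space is $\bigoplus_{\bW}Z_{\bW}\otimes Z_{\bW}^*$. Up to a nonzero scalar, projection to the summand $\bW$ is given by attaching $2$-handles along $\partial\Sigma$ with cocores colored by $\bW$. This turns $\Sigma\times I$ into $\overline\Sigma\times I$ with vertical strands $W_i$, which is the cobordism defining the action on $Z_{\bW}$.
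\end{proof}

Write $E=\bigoplus E_{\bar h}$ for the grading by $H_1(\Sigma;\BZ/N\BZ)$. Let $I_{m,u}$ be the kernel of the action of $\BC B_m$ on $V^{\otimes m}$ in which $\sigma_i$ acts by $u$ times the braiding.

\begin{thm}\label{thm_structure}
Assume that $\BC B_k\to\End(V^{\otimes k})$ is surjective for every $k$, and that $V^{\otimes(m-2)}$ contains every simple object of $\CC$ of its degree. Then the map $b\mapsto b\otimes b$ gives an isomorphism
\[
\BC B_m(\Sigma)/(I_{m,u})\ \simeq\bigoplus_{h\in H_1(\Sigma;\BZ)}E_{\bar h}\otimes a_h\ \subset\ \Big(\prod_{\bW}\End(Z_{\bW})\Big)\otimes A_u.
\]
For $\CC=\CC_{N,K}$ the hypotheses hold whenever $m\geq(N-1)(K-1)+2$.
\end{thm}

\begin{proof}
Let $\CalD\subset\CC\boxtimes\Vect_{\BZ}^u$ be spanned by the objects $X\boxtimes d$ with $\deg X\equiv d\bmod N$. It is graded by $d$, and $\one\boxtimes N$ is invertible. So Theorem~\ref{thm_skein} applies to $V\boxtimes1$, and identifies the left side with the skein algebra of $\CalD$.

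A ribbon graph colored by pure tensors gives one ribbon graph for each factor. This defines a homomorphism from the skein algebra of $\CalD$ to $E\otimes A_u$. It maps the summand of \eqref{eq_handlebody} indexed by $(X_j\boxtimes d_j)$ isomorphically onto the tensor product of the summands indexed by $(X_j)$ and $(d_j)$. This proves the first statement.

For $\CC_{N,K}$, the simple objects of $\CalD$ are indexed by $\lambda\in\CA_{K,N}$, with degree $|\lambda|$. If $\lambda_N\geq0$, there is a chain from $0$ to $\lambda$: repeatedly remove a box from the lowest row of maximal length. If $\lambda_N\leq-1$, then $|\lambda|\leq(N-1)(K-1)-1<m-2$.
\end{proof}

\begin{remark}
Under these hypotheses $E$ is spanned by braids. So the nonzero $Z_{\bW}$ are irreducible and pairwise non-isomorphic representations of $B_m(\Sigma)$. The theorem is not special to type $A$. For large $m$ it applies, for instance, to the vector object of the symplectic fusion categories, whose endomorphism algebras are quotients of BMW algebras \cite{TW}.
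\end{remark}

\section{Classification of Quadratic Representations}\label{sect_class}

\subsection{The classification}

\begin{definition}
A representation $M$ of $B_m(\Sigma)$ is \emph{quadratic}, with parameters $q$ and $s\in\BC^\times$, if $\sigma_1$ is not a scalar and
\[
(\sigma_1-sq)(\sigma_1+s)=0.
\]
Then $H_m$ acts on $M$ by $T_i=s^{-1}\sigma_i$. We say that $M$ is \emph{locally semisimple} if it is a semisimple and calibrated $H_m$-module.
\end{definition}

No condition is imposed on the braids which leave the disk, or on the dimension of $M$. For unitary representations, irreducibility is meant in the Hilbert space sense.

Given $q$ of order $\ell=N+K$, we write $Z_{\bW}$ for the conformal blocks of $\CC_{N,K}$. We put $u=s/\zeta$, with $\zeta$ as in Section~\ref{sect_roots}. Let $G$ be the finite group of characters of $H_1(\Sigma;\BZ/N\BZ)$.

\begin{thm}\label{thm_main}
Let $M$ be an irreducible quadratic representation of $B_m(\Sigma)$. Assume one of the following:
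\begin{enumerate}
\item[(i)] $M$ is unitary, $q=e^{\pm2\pi i/\kappa}$ with $\kappa>2$ real, and $\ell=\lceil\kappa\rceil$;
\item[(ii)] $M$ is locally semisimple, and $q$ is a root of unity of order $\ell\geq3$.
\end{enumerate}
Suppose that $m>\ell^2/4+1$. Then the following hold.
\begin{enumerate}
\item In case \textup{(i)} we have $\kappa=\ell$.
\item There is a unique decomposition $\ell=N+K$, with $N,K\geq2$, such that $M$ is a direct summand of some $Z_{\bW}\otimes U$. Here $U$ is an irreducible representation of $A_u$, unitary in case \textup{(i)}.
\item Conversely, every nonzero $Z_{\bW}\otimes U$ of this form is a finite direct sum of irreducible quadratic representations satisfying \textup{(i)} or \textup{(ii)} respectively. Its commutant is a twisted group algebra of
\[
\{\chi\in G\mid Z_{\bW}\otimes\chi\simeq Z_{\bW},\ U\otimes\chi\simeq U\}.
\]
\item Two of these representations have a common summand if and only if $Z_{\bW'}\simeq Z_{\bW}\otimes\chi^{-1}$ and $U'\simeq U\otimes\chi$ for some $\chi\in G$. In that case they are isomorphic.
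\end{enumerate}
\end{thm}

\begin{proof}
Recall that $B_m(\Sigma)$ is generated by $B_m$ and by elements commuting with $B_{m-1}$. So a subspace which is a sum of isotypic components both for $H_m$ and for $H_{m-1}$ is a subrepresentation. In the unitary case it is closed.

Suppose that we are in case (i) and $\kappa$ is not an integer. By Proposition~\ref{prop_unitary}, $M$ is the sum of a subspace where all $T_i$ equal $q$ and a subspace where all $T_i$ equal $-1$. These are also the isotypic components for $H_{m-1}$. So one of them is zero and $\sigma_1$ is a scalar, which is excluded. This proves (1).

In both cases $q$ now has order $\ell$, and $M$ is locally semisimple. Let $M_N$ be the sum of the simple $H_m$-submodules of rank $N$, and define $M_N'$ in the same way for $H_{m-1}$. Since $m-1>\ell^2/4$, Proposition~\ref{prop_roots} shows that $M=\bigoplus M_N$ and that the sum of the $M'_N$ is direct. As $M_N\subset M_N'$, we get $M_N=M_N'$. Hence $M=M_N$ for a unique $N$. In ranks $1$ and $\ell-1$ the element $T_1$ is a scalar, so $N,K\geq2$.

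It follows that $I_{m,u}$ annihilates $M$. Moreover $m>NK+1\geq(N-1)(K-1)+2$. By Theorem~\ref{thm_structure}, $M$ is an irreducible module over
\[
R=\bigoplus_hE_{\bar h}\otimes a_h\ \subset\ Q=E\otimes A_u.
\]
Grade $Q$ by $H_1(\Sigma;\BZ/N\BZ)$, giving $E_{\bar k}\otimes a_h$ the degree $\bar h-\bar k$. The part of degree zero is $R$, and each graded part contains an invertible element $1\otimes a_h$. So $Q$ is a crossed product of $R$ by a finite abelian group. By Lemma~\ref{lem_matrix}, its irreducible modules are the nonzero $P=Z_{\bW}\otimes U$. The twist of $P$ by $\chi\in G$ is $P^\chi=(Z_{\bW}\otimes\chi^{-1})\otimes(U\otimes\chi)$.

The rest is Clifford theory. Consider case (ii). Each $P$ restricts to a finite direct sum of simple $R$-modules, which are conjugate under the elements $1\otimes a_h$. By Frobenius reciprocity, $M$ embeds in any simple quotient of $Q\otimes_RM$. Finally $Q\otimes_RP\simeq\bigoplus_{\chi\in G}P^\chi$, so that
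\begin{equation}\label{eq_clifford}
\Hom_R(P,P')=\bigoplus_{\chi\in G}\Hom_Q(P^\chi,P').
\end{equation}
Each term has dimension at most one, by Schur's lemma for algebras of countable dimension over $\BC$. This gives (2), (4), and the statement about the commutant.

By \eqref{eq_blocks}, $P$ is a sum of $H_m$-modules of rank $N$, so it is locally semisimple. Both eigenvalues of $\sigma_1$ occur on $Z_{\bW}$, because $V^{\otimes(m-2)}$ contains all simple objects of its degree. The image of $\sigma_1$ commutes with the $1\otimes a_h$, so both eigenvalues occur on every summand. This completes (3).

In case (i) we have $|u|=1$, and $Q$ is a $*$-algebra in which the braids and the $1\otimes a_h$ are unitary. We make $Q\otimes_RM$ a $*$-representation by declaring the finitely many subspaces $(1\otimes a_h)\otimes M$ to be orthogonal copies of $M$. Its restriction to $R$ is a finite sum of irreducibles. So it is itself a finite sum of irreducible $*$-representations $Z_{\bW}\otimes U$, and $M$ is a summand of one of them. Formula \eqref{eq_clifford} holds for bounded intertwiners. In particular each $P$ has a finite dimensional commutant over $R$, and we conclude as before.
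\end{proof}

\begin{example}\label{ex_sharp}
We show that the bound in Theorem~\ref{thm_structure} is optimal. Let $\Sigma$ be the annulus. The quotient of $\BC B_m(\Sigma)$ by the quadratic relation is the affine Hecke algebra. Its commuting generators $Y_1,\dots,Y_m$ are scalar multiples of braids of winding number one.

Take $N,K\geq2$, $\lambda=(K-1,\dots,K-1,0)$ and $m=(N-1)(K-1)+1$. Let $Y_i$ act on the $H_{m-1}$-module $S_N^\lambda$ by $X_i$ for $i<m$, let $Y_m$ act by any $x\in\BC^\times$, and induce to the affine Hecke algebra. As an $H_m$-module, the result is $H_m\otimes_{H_{m-1}}S_N^\lambda$. It maps onto $S_N^{\lambda+\varepsilon_1}\oplus S_N^{\lambda+\varepsilon_N}$. All standard tableaux of these three shapes give chains in $\CA_{K,N}$, so this map is an isomorphism by dimension.

Hence $I_{m,u}$ acts by zero, and $Y_mY_1^{-1}$ has the arbitrary eigenvalue $x$. On the other hand, the image of $Y_mY_1^{-1}$ in $E\otimes A_u$ lies in the finite dimensional algebra $E\otimes1$. So the conclusion of Theorem~\ref{thm_structure} fails for this $m$. Taking $N=\lfloor\ell/2\rfloor$, we see that the conclusion of Theorem~\ref{thm_main} in case (ii) fails for $m=\lfloor(\ell-2)^2/4\rfloor+1$.
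\end{example}

\subsection{Application: closed surfaces and base strings}

We keep the assumptions of Theorem~\ref{thm_main}. Suppose $\Sigma$ has one boundary component, and let $\delta$ be the braid in which the last point goes once around it. Representations of the braid group of the closed surface $\overline\Sigma$ are those with $\delta=1$. More generally, the base string relation of \cite{MS} says that $\delta$ is a scalar.

Let $L=[K\omega_1]$. The invertible objects of $\CC_{N,K}$ are the powers $L^b$ with $b\in\BZ/N\BZ$ \cite{Fuchs}. The double braiding of $L$ with $V$ is a primitive $N$-th root of unity $\omega$.

\begin{thm}\label{thm_base}
Let $M$ be an irreducible summand of $Z_W\otimes U$. Then $\delta$ is a scalar on $M$ if and only if $W=L^b$, where $m=aN-bK$ for some integer $a$. The scalar is $\epsilon u^{\pm2(m+g-1)}$, where $\epsilon$ is a root of unity independent of $u$ and $U$.

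If $u^2$ has finite order $d$, then $\dim U=d^g$, and the commutant of $Z_W\otimes U$ has dimension $\gcd(d,N)^{2g}$.
\end{thm}

\begin{proof}
The image of $\delta$ in $A_u$ is $u^{\pm2(m+g-1)}$, with a sign depending on orientations \cite{IM,BGG}. So the image of $\delta$ in $E\otimes A_u$ commutes with all $1\otimes a_h$. These elements carry $M$ to subspaces which span $Z_W\otimes U$. Hence $\delta$ is a scalar on $M$ if and only if it is a scalar on $Z_W$.

On $Z_W$, the braid $\delta$ acts by the double braiding of $V$ with $W$, times a power of the twist of $V$ which comes from the framing. We have $Z_W\neq0$ exactly when $m+\deg W\equiv0\bmod N$. In that case $V^{\otimes(m-1)}$ contains the dual of each simple summand of $V\otimes W$. By \eqref{eq_blocks}, every eigenvalue of the double braiding then occurs on $Z_W$.

If $W$ is invertible, the double braiding is a root of unity. Conversely, suppose it is a scalar. Then the double braiding of $V$ with $W\otimes W^*$ is the identity. Since $V$ generates the category and the category is modular, $W\otimes W^*$ is a sum of copies of $\one$. So $W$ is invertible. As $\deg L=K$, this proves the first part.

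The intersection form on $H_1(\Sigma;\BZ)$ is unimodular. So the irreducible $A_u$-modules have dimension $d^g$, and they are determined by the scalars by which the central elements $a_{dh}$ act. In particular $U\otimes\chi\simeq U$ exactly when $\chi^d=1$. A simple closed curve $\gamma$ colored by $L$ is an invertible element of $E$. It conjugates a braid of class $h$ to $\omega^{\pm\gamma\cdot h}$ times itself. Thus $Z_W\otimes\chi\simeq Z_W$ for all $\chi\in G$, and the group in Theorem~\ref{thm_main}(3) has order $\gcd(d,N)^{2g}$.
\end{proof}

\begin{remark}
For $g=1$ we have $Z_{L^b}=\bigoplus_\lambda\Hom([\lambda],V^{\otimes m}\otimes L^b\otimes[\lambda])$. By \cite[Section 4]{BCMN}, this space has a basis indexed by the standard doubly periodic tableaux of type $(K,N,a,b)$, taken up to horizontal translation. So the equation $m=aN-bK$ and the color of the base string found there are forced in every genus.
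\end{remark}

\begin{cor}
Fix $q$, and let $m>\ell^2/4+1$. Consider the irreducible quadratic representations satisfying \textup{(i)} or \textup{(ii)} in either of the following situations:
\begin{enumerate}
\item the surface is closed, of any genus;
\item the surface has genus zero and nonempty boundary, $s$ is fixed, and the loop of one point around each boundary component satisfies a fixed nonzero polynomial equation.
\end{enumerate}
All these representations are finite dimensional. In the first situation there are finitely many of them up to twisting by characters of the first homology group. In the second there are finitely many.
\end{cor}

The second situation covers the DAHA of type $C^\vee C_m$ and the generalized DAHAs of \cite{EGO}.

\begin{proof}
In the first situation $\delta=1$. By Theorem~\ref{thm_base}, this leaves finitely many triples $(N,b,u)$, and $u$ is a root of unity. The irreducible $A_u$-modules are then finite dimensional, and any two differ by a character of $H_1(\Sigma;\BZ)$. Each $Z_W\otimes U$ has finitely many summands up to isomorphism.

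In the second situation $A_u$ is commutative, so $U$ is one dimensional. It is determined by its values on the loops around the boundary components. For each $N$ and $\bW$, the given polynomial equations leave finitely many choices for these values.
\end{proof}

\end{document}
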